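\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage{geometry}
\def\Fac{\mathcal F}
\def\II{\mathcal I}
\def\JJ{\mathcal J}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\sloppy
\hfill{16N20, 16N40, 16P90 (MSC2020)}

\begin{center}
{\Large Nil rings with few generators and polynomial growth,\\[2pt]
and radicals of finitely presented algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a non-nilpotent nil algebra of polynomial growth whose
adjoint group has four generators. This answers a question of Greenfeld.
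Over every field we find a non-nilpotent nil algebra with six Lie
generators, of polynomial growth when the field is countable, and we show
that three Lie generators never suffice.
We also prove that a field admits a finitely presented algebra with non-nil
Jacobson radical exactly when its transcendence degree over the prime
subfield is finite.

{\it Keywords}: nil ring, adjoint group, polynomial growth,
Jacobson radical, finitely presented algebra.
\end{abstract}

\section{Introduction}

We study how small a non-nilpotent nil algebra with a finitely generated
adjoint group or Lie algebra can be. Size is measured both by the
number of generators and by the growth of the algebra.
We also determine all fields over which the Jacobson radical
of a finitely presented algebra can fail to be nil.

Throughout, rings and algebras are associative and need not have an identity.
The adjoint group~$A^\circ$ of a nil ring~$A$ is the set~$A$ with the product
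$a\circ b=a+b+ab$, and $A^{(-)}$ is~$A$ with the bracket $ab-ba$.
Finite fields are regarded as countable.

B.~Amberg and L.~Kazarin~\cite[Question~9]{AK} asked whether finite
generation of~$A^\circ$ forces a nil algebra~$A$ to be nilpotent.
The same question for~$A^{(-)}$ appears in~\cite[Question~37]{GLSZ}.
By a theorem of Ya.~P.~Sysak~\cite[Theorem~4.3]{Sys}, a radical ring whose
adjoint group has two generators is nilpotent.
In 2026, V.~Gubarev~\cite{Gu} answered both questions in the negative.
His algebras have ten Lie generators over any field, and ten group
generators over the field of $p$ elements.
They come from the Golod--Shafarevich inequality and have exponential growth,
so they do not settle the following question~\cite[Question~4.1]{Gr}.

\begin{question}[B.~Greenfeld, 2018]\label{q:growth}
Can an infinite-dimensional finitely generated nil algebra
of polynomial growth have a finitely generated adjoint group?
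\end{question}

Without the condition on the group, such algebras were first constructed by
T.~H.~Lenagan and A.~Smoktunowicz~\cite{LS}, over countable fields.

\begin{theorem}\label{thm:nil}
Over every field~$\Bbbk$ there is a graded non-nilpotent nil algebra~$A$
such that
\begin{enumerate}
\item[(a)] the Lie algebra $A^{(-)}$ is generated by six elements;
\item[(b)] if $\Bbbk$ is countable, then $A$ has polynomial growth;
\item[(c)] if $|\Bbbk|=p^r$ with $p$ prime, then $A^\circ$ is generated
by $6r$ elements.
\end{enumerate}
If $|\Bbbk|=2^r$, there is also a graded non-nilpotent nil algebra
of polynomial growth whose adjoint group is generated by $4r$ elements.
\end{theorem}

Thus Question~\ref{q:growth} has a positive answer over every finite field.
No other field is possible, see~\cite[\S~2]{Gr}.
In the opposite direction we prove the following.

\begin{theorem}\label{thm:three}
Let $A$ be a nil algebra over a field~$\Bbbk$.
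Suppose that $A^{(-)}$ is generated by three elements, or that
$\operatorname{char}\Bbbk\neq2$ and $A^\circ$ is generated by three elements.
Then $A$ is nilpotent.
\end{theorem}

Hence the least number of generators of the adjoint group of a
non-nilpotent nil ring is 3 or~4, and the least number of Lie generators
of a non-nilpotent nil algebra is 4, 5 or~6.
We have not determined these two numbers exactly.

The next question is attributed to S.~A.~Amitsur in~\cite[Question~28]{Sm01}.

\begin{question}[S.~A.~Amitsur]\label{q:amitsur}
Must a finitely presented algebra over a field have nil Jacobson radical?
\end{question}

Amitsur~\cite{Am56} proved that it must when the field is uncountable.
Gubarev~\cite{Gu} gave counterexamples over algebraic extensions of prime
fields. We settle the question for every field.

\begin{theorem}\label{thm:amitsur}
A finitely presented algebra over~$\Bbbk$ with non-nil Jacobson radical
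exists if and only if $\Bbbk$ has finite transcendence degree over its
prime subfield.
\end{theorem}

As in~\cite{BM,Gu}, the proof of Theorem~\ref{thm:nil} starts from a monomial
algebra in which long words have a vanishing cyclic shift.
Infinite words with this property were constructed in~\cite{BM,GORS,BO}.
We build, from the paperfolding sequence, languages of this kind that also
contain freely chosen bits. This makes the tensor product with a free
algebra in~\cite{Gu} unnecessary.
Relations are imposed on dyadic segments, following~\cite{LS}
(see~\cite{BY} for uncountable fields).
That method allows only few relations. The main new step is to obtain
finite generation of the group from so few, by cutting each term
of $(1-z)^{-1}$ at its highest point for a $2$-adic order.
This is an analogue of the Wiener--Hopf factorization for random walks.
The two locally nilpotent subalgebras that arise are reminiscent of
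A.~V.~Kelarev's example~\cite{Kel}.

The examples for Theorem~\ref{thm:amitsur} extend the construction
in~\cite{Gu} of a corner isomorphic to $\Bbbk[t]_{(t)}$. We add a
generalized inverse that divides by scalars.
The converse applies Amitsur's argument on transcendental
field extensions~\cite{Am57}.

\section{Preliminaries}\label{sec:prelim}

We write $A^\#=\Bbbk1\oplus A$, and for a nil algebra~$A$ we identify
$A^\circ$ with $1+A$.

For $k=2^e(2l+1)\geq1$, put $\alpha_k=k\bmod2$ and $\beta_k=l\bmod2$.
Thus $(\beta_k)$ is the paperfolding sequence. Define a sequence of
\emph{types} by
$$
\xi_{2k-1}=(1,\alpha_k,\beta_k),\qquad \xi_{2k}=(2,\alpha_k,\beta_k).
$$
We shall use the following consequence of the definition:
\begin{equation}\label{eq:beta}
\text{if } 2^j\nmid k,\text{ then $\beta_k$ depends only on }k\bmod 2^{j+1}.
\end{equation}

\begin{lemma}\label{lem:clock}
Let $j\geq1$ and $m,m'\geq0$. If $\xi_{m+i}=\xi_{m'+i}$ for
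$1\leq i\leq2^j-1$, then $m\equiv m'\pmod{2^{j+1}}$.
\end{lemma}

\begin{proof}
The first coordinates show that $m'-m=2t$ for an integer~$t$.
Then $\alpha_k=\alpha_{k+t}$ and $\beta_k=\beta_{k+t}$ for $2^{j-1}$
consecutive values of~$k$. In particular, $t$ is even.
Suppose that $t$ is an odd multiple of~$2^e$, where $1\leq e\leq j-1$.
One of these values of~$k$ has the form $2^{e-1}(2l+1)$. Adding~$t$ to it
changes the parity of~$l$, so $\beta_k\neq\beta_{k+t}$.
This contradiction shows that $2^j\mid t$.
\end{proof}

We treat two alphabets in parallel, $\{c,d,x_0,x_1,x_2,x_3\}$ and
$\{a,b,c,d\}$. Over each of them we define nine words, called \emph{pieces}.
In the table, $i=\alpha+2\beta$ and subscripts are read modulo~4.
$$
\begin{array}{l|l|l}
\text{type} & \text{six letters} & \text{four letters}\\ \hline
(1,\alpha,\beta) & d\,x_{i-1} & c\,d^{1+\alpha}a^{1+\beta}\,b\\
(2,\alpha,\beta) & x_i\,c & b\,d^{2-\beta}a^{1+\alpha}\,c\\
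(2,1,0),\text{ extra piece} & x_2x_3x_1\,c & b\,d^2a^2\,bc
\end{array}
$$
Every piece has length at most~7, and no piece is a prefix of another.

Let $\Gamma$ be the following directed graph, with edges labelled by letters.
It has \emph{main vertices} $0,1,2,\ldots$\,. For each $n\geq1$ and each
piece of type~$\xi_n$, there is a path from $n-1$ to~$n$ spelling this piece.
We call it an \emph{arc} of type~$\xi_n$. Different arcs have disjoint interiors.
There are two arcs from $n-1$ to~$n$ if $n\equiv2\pmod 8$, and one otherwise.
Put $h(u)=n$ if $u$ is the main vertex~$n$ or an interior vertex of an
arc starting at~$n$.
Let $\Fac$ be the set of labels of nonempty paths in~$\Gamma$.
It is closed under taking nonempty factors.

\begin{lemma}\label{lem:word}
For either alphabet, the following statements hold.
\begin{enumerate}
\item[(a)] A path spelling a piece is a terminal part of an arc of the same type.
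\item[(b)] If $|w|\geq2$ and all cyclic shifts of~$w$ lie in~$\Fac$,
then the alphabet has four letters and $w$ is the square of a letter.
\item[(c)] Let $|w|\geq14$, and let $w$ label a path from $u$ to~$v$.
Then $\ell(w)=h(v)-h(u)$ depends only on~$w$, and $\ell(w)\geq2$.
If $2^j\leq\ell(w)$, then $h(u)\bmod2^{j+1}$ also depends only on~$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With six letters, $d$ occurs only at the start of an arc and $c$ only
at the end, and the adjacent letter of that arc determines its type.
Also, $x_3x_1$ occurs only in the extra piece.
With four letters, each piece starts with $cd$ or~$bd$, and these words occur
only at the start of an arc. It remains to recall that no piece is a prefix
of another.

(b) Suppose that $w$ is a counterexample, and view it as a cyclic word.
All its cyclic factors of length at most~$|w|$ lie in~$\Fac$.
We first show that $w$ is a cyclic product of at least two pieces.

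Consider six letters. The words of~$\Fac$ without $c$ and~$d$ are the
factors of the words $x_{i-1}x_i$ and $x_0x_2x_3x_1$.
If such a word has length at least~2, moving its first letter to the end
gives a word outside~$\Fac$. So $w$ contains $c$ or~$d$.
The only word of length~2 in~$\Fac$ that starts with~$c$ or ends with~$d$
is~$cd$. Cut $w$ in the middle of each~$cd$.
Every resulting part lies in~$\Fac$, starts with~$d$, ends with~$c$, and has
no other $c$ or~$d$. Hence it is a product of two pieces.

Consider four letters. No cube of a letter lies in~$\Fac$, and the words
of length~2 in~$\Fac$ are the four squares and $da,ab,ac,bc,bd,cd$.
So $w$ is a cyclic product of words~$ZN$, where $Z=d^ia^j$ with
$i,j\in\{1,2\}$ and $N$ is a nonempty word in $b,c$.
Since $aNd\in\Fac$, we have $N\in\{bb,cc,bcc\}$.
Suppose that there is just one factor~$ZN$.
If $N=cc$ or $N=bcc$, the shift $cZc$ or $cZbc$, respectively, is not in~$\Fac$.
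If $N=bb$, then $bZb\in\Fac$ forces $Z=d^2a^2$.
But the shift $a^2b^2d^2$ is not in~$\Fac$, since $bb$ always stands between
runs $a^{1+\beta}$ and~$d^{2-\beta}$.
So there are at least two factors, and each cyclic factor $NZN'$ lies in~$\Fac$.
It follows that exactly one of $N,N'$ equals~$bb$, and that $Z=d^2a^2$
if $N'=bcc$. Cutting each $bb$ and each~$cc$ in the middle divides $w$
into pieces.

In both cases, write the cyclic word as a product of pieces
$w_1\ldots w_\ell$, with $2^j\leq\ell<2^{j+1}$ and $j\geq1$.
By~(a), the types of the pieces in $w_{i+1}\ldots w_\ell w_1\ldots w_i$ are
$\xi_{m_i+1},\ldots,\xi_{m_i+\ell}$ for some~$m_i$.
We take $m_\ell=m_0$. Lemma~\ref{lem:clock} gives
$m_{i+1}\equiv m_i+1\pmod{2^{j+1}}$ for $0\leq i<\ell$.
Hence $2^{j+1}\mid\ell$, which is impossible.

(c) The difference $h(v)-h(u)$ counts the edges of the path that end an arc.
There are at least two of them, and we claim that their positions can be read
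from~$w$. By~(a), a letter in position 7 or later ends an arc exactly when
it ends an occurrence of a piece in~$w$.
For the first six positions we look to the right.
With four letters, a letter ends an arc exactly when it begins $bb$ or~$cc$.
With six letters, it does so exactly when it is~$c$ or begins
$x_0x_2$ or some~$x_{i-1}x_ic$. This proves the claim.
So $w$ determines $\ell=\ell(w)$ and the $\ell-1$ types
$\xi_{h(u)+2},\ldots,\xi_{h(u)+\ell}$. Now apply Lemma~\ref{lem:clock}.
\end{proof}

Let $F_n$ be the component of degree~$n$ of the free algebra
$\Bbbk\langle t_0,t_1\rangle$. A \emph{tower} is a sequence of proper subspaces
$U_j\subset F_{2^j}$, $j\geq0$, such that $U_{j+1}$ contains
$U_j'=U_jF_{2^j}+F_{2^j}U_j$.
If $D_j$ denotes the codimension of~$U_j$, then $U_j'$ has codimension~$D_j^2$.
The next lemma is a simple form of the construction in~\cite{LS}.

\begin{lemma}\label{lem:tower}
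For each $i\geq1$, let subspaces $K_{i,j}\subseteq F_{2^j}$ be given for all
sufficiently large~$j$, with $\dim K_{i,j}\leq C_i2^{q_ij}$ for some constants
$C_i,q_i\geq1$. Then there is a tower such that, for each~$i$, we have
$K_{i,j}\subseteq U_j$ for some~$j$.
If all $q_i$ equal~3, we may also require
$D_0\cdots D_j\leq2^{8j+1}$ for all~$j$.
\end{lemma}

\begin{proof}
Start with $U_0=0$ and treat $i=1,2,\ldots$ in turn.
Suppose that the tower has been built up to level~$j_0$, with $D_{j_0}=2$.
For a large~$j$, put $\kappa=C_i2^{q_ij}+2$, and let $s$ be least with
$2^{2^s}\geq\kappa$. Then $2^{2^s}\leq\kappa^2$ and $s=O(\log j)$,
so we may assume that $j-s>j_0$.

For $j_0<l\leq j-s$, choose $U_l\supseteq U_{l-1}'$ of codimension~2.
For $j-s<l<j$, put $U_l=U_{l-1}'$. Then $U_{j-1}'$ has codimension
$2^{2^s}\geq\dim K_{i,j}+2$. So we can choose
$U_j\supseteq U_{j-1}'+K_{i,j}$ of codimension~2.

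Let $q_i=3$. The required bound persists for $l\leq j-s$, since $D_l=2$ at the
new levels. For $j-s<l\leq j$ we have
$$
D_0\cdots D_l\leq D_0\cdots D_{j_0}\cdot2^j\cdot 2^{2^s}=O(2^{7j}).
$$
This is at most $2^{8(j-s)}$ if $j$ is large enough.
\end{proof}

\section{Nil algebras with few generators}\label{sec:nil}

In this section, either the alphabet has six letters and $\Bbbk$ is arbitrary,
or the alphabet has four letters and $\Bbbk$ is finite of characteristic~2.

\begin{definition}
Let $M=\bigoplus_{n\geq1}M_n$ be the quotient of the free algebra without
identity on the alphabet by the span of the words outside~$\Fac$.
It has basis~$\Fac$ and is graded by length.
Let $H\subseteq1+M$ be the group generated by the elements $1+\lambda x$,
where $x$ is a letter and $\lambda\in\Bbbk$.
\end{definition}

Every letter satisfies $x^3=0$, and $x^2=0$ in the six-letter case.
So the generators of~$H$ are invertible.
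By Lemma~\ref{lem:word}(b), $w^2=0$ for every word of length at least~2.
The next lemma adapts arguments from \cite[Proposition~6.2]{BM},
\cite[Lemma~3.1]{Gr} and~\cite{Gu}.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item[(a)] In the six-letter case, the letters generate $M^{(-)}$.
\item[(b)] We have $1+\lambda w\in H$ for all $w\in\Fac$ and $\lambda\in\Bbbk$.
\item[(c)] Let $S$ be a subalgebra of~$M$ spanned by words.
For $z\in S$ and $n\geq1$, there is $g\in H$ such that
$g(1+z)\in1+(S\cap M_{\geq n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in\Fac$ be neither a letter nor the square of a letter.
By Lemma~\ref{lem:word}(b), $w=w_1w_2$ for nonempty words with $w_2w_1=0$.
Then $w=[w_1,w_2]$, and (a) follows by induction.

Statement (b) holds for letters. In the four-letter case it holds for their
squares, because $(1+\lambda x)^2=1+\lambda^2x^2$ and $\Bbbk$ is perfect.
For the other words we use induction on length.
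If $f^3=g^3=gf=0$, then
$$
(1+f)(1+g)(1+f)^{-1}(1+g)^{-1}=1+fg-fg^2 .
$$
Take $f=\lambda w_1$, and take first $g=w_2$ and then $g=w_2^2$.
The element $w_2^2$ is zero or the square of a letter.
We obtain the elements $1+\lambda w-\lambda ww_2$ and $1+\lambda ww_2$ of~$H$.
Their product is $1+\lambda w$.

For (c), let $\sum\lambda_ww$ be the lowest homogeneous component of~$z$.
Multiplying $1+z$ on the left by $\prod(1-\lambda_ww)$ removes this component
and keeps us in $1+S$. Repeat this step.
\end{proof}

For distinct integers $m,m'\geq0$, write $m\prec m'$ if $m$ has digit~0 in
the lowest binary position where they differ. This is a linear order.
Let $w$ be a word of length at least~14 labelling a path from $u$ to~$v$.
Call $w$ \emph{ascending} if $h(u)\prec h(v)$, and \emph{descending} otherwise.
If $\ell(w)$ is an odd multiple of~$2^j$, the comparison is decided by
$h(u)\bmod2^{j+1}$. By Lemma~\ref{lem:word}(c), it does not depend on the path.
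The spans $M^+$ and~$M^-$ of the ascending and the descending words are
therefore subalgebras, and $M_{\geq14}=M^+\oplus M^-$.

Let $z=\sum\lambda_ww\in M_{\geq14}$. In the completion $\prod_nM_n$, define
$$
P(z)=\sum\lambda_{w_1}\cdots\lambda_{w_s}\,w_1\ldots w_s .
$$
The sum runs over $s\geq1$ and all sequences of words from the support of~$z$
such that $w_1\ldots w_s\in\Fac$ and every $w_i\ldots w_s$ is ascending.
Define $Q(z)$ in the same way, requiring instead that every
$w_1\ldots w_i$ be descending. The homogeneous components of $P(z)$ lie
in~$M^+$, and those of $Q(z)$ lie in~$M^-$.

\begin{lemma}\label{lem:WH}
The sets $1+M^+$ and $1+M^-$ are contained in~$H$.
For $z\in M_{\geq14}$, we have
$$
(1-z)^{-1}=(1+P(z))(1+Q(z)).
$$
\end{lemma}

\begin{proof}
Take finitely many ascending words, all with $\ell(w)<2^e$.
Along a path spelling a product of them, the residues of~$h$ modulo~$2^e$ at
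the ends of the factors increase strictly with respect to~$\prec$.
So every product of $2^e$ of these words is zero, and they generate
a finite-dimensional subalgebra~$S$.
Lemma~\ref{lem:gen}(c), with $n$ large, gives $1+S\subseteq H$.
Hence $1+M^+\subseteq H$, and likewise $1+M^-\subseteq H$.

Consider a nonzero term $w_1\ldots w_s$ in the expansion of $\sum_sz^s$.
Choose a path spelling it, and let $u_0,\ldots,u_s$ be the ends of the factors.
The numbers $h(u_i)$ are distinct.
The sequence $w_1,\ldots,w_i$ contributes to $1+P(z)$, and
$w_{i+1},\ldots,w_s$ to $1+Q(z)$, exactly when $h(u_i)$ is the greatest
of these numbers with respect to~$\prec$.
This holds for exactly one $i\in\{0,\ldots,s\}$, which proves the formula.
\end{proof}

We now associate a quotient of~$M$ with a tower.
Let $\Lambda$ be the path algebra of~$\Gamma$, with paths composed from
left to right, and let $\Lambda_{uv}$ be the span of the paths from $u$ to~$v$.
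For $z=\sum\lambda_ww$, let $z_{uv}\in\Lambda_{uv}$ be the sum of the nonempty
paths from $u$ to~$v$, each multiplied by the coefficient in~$z$ of its label.
This also makes sense for $z\in\prod_nM_n$, and
$$
(zz')_{uv}=\sum_yz_{uy}z'_{yv}.
$$

A \emph{segment of level}~$j$ is the part of~$\Gamma$ between the main vertices
$2^{j+3}l$ and $2^{j+3}(l+1)$, where $l\geq0$.
It contains $2^j$ pairs of parallel arcs.
In each pair, write $t_1$ for the extra piece and $t_0$ for the other one.
This identifies the span of the paths crossing the whole segment with~$F_{2^j}$.
Such a path has length at most $56\cdot2^j$. For a given segment, the length
is determined by the degree in~$t_1$.
By~\eqref{eq:beta}, segments of level~$j$ carry at most four different
sequences of types.

\begin{definition}
Given a tower $(U_j)$, let $\II$ be the ideal of~$\Lambda$ generated by the
copies of~$U_j$ in all segments of level~$j$, for all~$j$. Put
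$$
\JJ_n=\{z\in M_n\mid z_{uv}\in\II\text{ for all }u,v\},\qquad
\JJ=\bigoplus_{n\geq1}\JJ_n,\qquad A=M/\JJ .
$$
\end{definition}

The product formula shows that $\JJ$ is an ideal.

\begin{lemma}\label{lem:growth}
The algebra $A$ is not nilpotent. There is a constant~$C$ such that
$\dim A_n\leq Cn^2(D_0\cdots D_j)^2$ whenever $2^{j-1}<n\leq2^j$.
\end{lemma}

\begin{proof}
Let $v=2^{j+3}$. Since $U_l'\subseteq U_{l+1}$ for all~$l$, we have
$\II\cap\Lambda_{0v}=U_j$. So some path~$\pi$ from 0 to~$v$ is not in~$\II$.
Let $w$ be its label. No piece is a prefix of another, so $w_{0v}=\pi$,
and $w\notin\JJ$. Thus arbitrarily long words are nonzero in~$A$.

The space $\JJ_n$ is the intersection of the kernels of the maps
$M_n\to\Lambda_{uv}/(\II\cap\Lambda_{uv})$, where $u$ and~$v$ are joined by
a path of length~$n$. Such $u$ and~$v$ lie between the main vertices $m=h(u)$
and $m+n$. The kernel depends only on this labelled part of~$\Gamma$,
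on the segments inside it, and on the positions of $u$ and~$v$ in it.
By~\eqref{eq:beta}, the first two data are determined by $m\bmod2^{j+2}$ and
at most one value~$\beta_k$. There are $O(1)$ positions for~$u$ and $O(n)$
for~$v$. Hence there are $O(n^2)$ different kernels.

The part of $\Gamma$ between $u$ and~$v$ splits into at most two segments of
each level $0,\ldots,j$ and at most two remaining parts, each inside a segment
of level~0. Therefore each kernel has codimension at most
$4(D_0\cdots D_j)^2$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $z\in M_{\leq\delta}=M_1\oplus\ldots\oplus M_\delta$.
For each $j$ with $2^j\geq\delta$ there is a subspace
$K_j(z)\subseteq F_{2^j}$ with the following properties.
\begin{enumerate}
\item[(a)] If $K_j(z)\subseteq U_j$, then the image of $z$ in~$A$ is nilpotent.
If moreover $z\in M_{\geq14}$, then all but finitely many homogeneous
components of $P(z)$ and $Q(z)$ lie in~$\JJ$.
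\item[(b)] As $j\to\infty$, we have $\dim K_j(z)=O(2^{3j})$ and
$\dim\sum_{z\in M_{\leq\delta}}K_j(z)=O(2^{(3+q)j})$,
where $q=\dim M_{\leq\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $Y$ of vertices \emph{lower} if $y\in Y$ and $h(y')\preceq h(y)$
imply $y'\in Y$. For such a set and $s\geq0$, put
$$
z^s[Y]_{uv}=\sum z_{u_0u_1}z_{u_1u_2}\cdots z_{u_{s-1}u_s},
$$
where the sum runs over $u_0,\ldots,u_s\in Y$ with $u_0=u$ and $u_s=v$.
An empty product is the trivial path. We call the $u_i$ \emph{breakpoints}.
If $Y$ consists of all vertices, then $z^s[Y]_{uv}=(z^s)_{uv}$.
For $z\in M_{\geq14}$, we have
\begin{equation}\label{eq:PQ}
P(z)_{uv}=\sum_{s\geq1}z^s[Y_v]_{uv},\qquad
Q(z)_{uv}=\sum_{s\geq1}z^s[Y_u]_{uv},
\end{equation}
where $Y_v=\{y\mid h(y)\preceq h(v)\}$.

Take a segment of level~$j$ and vertices $u',v'$ in it.
Let $\pi_1$ be a path from its first vertex to~$u'$, and $\pi_2$ a path
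from~$v'$ to its last vertex, both of length less than~$\delta$. Consider
\begin{equation}\label{eq:span}
\pi_1\,z^s[Y]_{u'v'}\,\pi_2\in F_{2^j}.
\end{equation}
Let $K_j(z)$ be spanned by the components of all elements~\eqref{eq:span}
with respect to the degree in~$t_1$. Here the segment, the paths $\pi_1,\pi_2$,
the integer~$s$ and the lower set~$Y$ all vary.

(a) Suppose that $u$ and~$v$ are joined by a path of length
$n\geq112\cdot2^j$. Then a whole segment of level~$j$ lies between them.
Expand $z^s[Y]_{uv}$ into paths with breakpoints.
Consecutive breakpoints are at most~$\delta$ edges apart.
So every term has a first breakpoint~$u'$ and a last breakpoint~$v'$ in the
segment, at distance less than~$\delta$ from its respective ends.
Collect the terms that have the same part up to~$u'$ and the same part
from~$v'$ on, breakpoints included.
The sum of each collection is a scalar multiple of an element of the
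form~\eqref{eq:span}, multiplied on both sides by paths.
Hence all its components with respect to length lie in~$\II$.

Together with~\eqref{eq:PQ}, this shows that the components of degree
$n\geq112\cdot2^j$ of $z^s$, $P(z)$ and~$Q(z)$ lie in~$\JJ$.
In particular, $z^s\in\JJ$ for $s=112\cdot2^j$.

(b) There are at most four labelled segments up to translation, and the number
of choices of $\pi_1,\pi_2$ is bounded in terms of~$\delta$.
Only $s\leq56\cdot2^j$ can give a nonzero element.
The order~$\prec$ on the interval $[2^{j+3}l,2^{j+3}(l+1))$ does not depend
on~$l$, up to translation. So the intersection of~$Y$ with a segment is
determined by one of $2^{j+3}+1$ initial intervals of this order and by
whether $Y$ contains the last vertex.
Each element~\eqref{eq:span} has at most $2^j+1$ components.
This gives $O(2^{3j})$ spanning elements.

Each spanning element is a polynomial of degree at most $56\cdot2^j$ in the
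$q$ coordinates of~$z$, with coefficients in~$F_{2^j}$.
As $z$ varies, it stays in the span of these $O(2^{qj})$ coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
If $\Bbbk$ is countable, enumerate $M=\{z_1,z_2,\ldots\}$ and apply
Lemma~\ref{lem:tower} with $K_{i,j}=K_j(z_i)$ and $q_i=3$.
Otherwise, apply it with $K_{i,j}=\sum_{z\in M_{\leq i}}K_j(z)$.
In both cases the conclusion of Lemma~\ref{lem:kill}(a) holds for every
$z\in M$. So the graded algebra~$A$ is nil.
By Lemma~\ref{lem:growth}, it is not nilpotent, and $\dim A_n=O(n^{18})$ when
$\Bbbk$ is countable. Since $A$ is generated by~$A_1$, its growth is then
polynomial. In the six-letter case, the letters generate $A^{(-)}$
by Lemma~\ref{lem:gen}(a).

We claim that $H$ maps onto $1+A$. By Lemma~\ref{lem:gen}(c) with $S=M$,
it is enough to consider the image of $1-z$ for $z\in M_{\geq14}$.
By Lemma~\ref{lem:kill}(a), the series $P(z)$ and $Q(z)$ have the same images in
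$\prod_nA_n$ as suitable truncations $P'\in M^+$ and $Q'\in M^-$.
By Lemma~\ref{lem:WH}, the element $(1+P')(1+Q')$ belongs to~$H$, and its image
is inverse to that of $1-z$. This proves the claim.

Let $|\Bbbk|=p^r$, and let $\lambda_1,\ldots,\lambda_r$ be a basis of~$\Bbbk$
over its prime subfield. In the six-letter case, the elements $1+\lambda_ix$
generate the group $1+\Bbbk x$.
In the four-letter case, their squares generate $1+\Bbbk x^2$, so the
elements themselves generate $1+\Bbbk x+\Bbbk x^2$.
Thus $H$, and with it~$A^\circ$, is generated by $6r$ or $4r$ elements,
respectively.
\end{proof}

\section{Three generators}\label{sec:three}

The proof of Theorem~\ref{thm:three} rests on a bound for graded algebras
with a small component of degree~2.

\begin{proposition}\label{p:bounded}
Let $G=\bigoplus_{n\geq1}G_n$ be a graded algebra generated by $V=G_1$.
If $\dim V+\dim G_2/[V,V]\leq3$, then $\dim G_n$ is bounded.
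\end{proposition}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed.
Order the monomials of each degree in a basis of~$V$ lexicographically.
Those that are not linear combinations of smaller ones form a basis of~$G$
closed under taking factors. So, for $n\geq2$, the dimension of $G_n$ is at most
the number of walks of length $n-1$ in a directed graph with $\dim G_2$ edges
and no multiple edges. If $\dim G_2\leq2$, this gives $\dim G_n\leq2$.
By the hypothesis, the only other possibility is
$$
\dim V=\dim G_2=3,\qquad G_2=[V,V].
$$

If $xV=G_2$ for some $x\in V$, then $G_n=x^{n-1}V$, and we are done.
Suppose that $zV=0$ for some nonzero $z\in V$.
The quotient $\bar G=G/(z)$ has two generators and $\dim\bar G_2\leq1$,
so $\dim\bar G_n\leq2$ for all~$n$.
For $n\geq2$, the component of degree~$n$ of the ideal~$(z)$ is $G_{n-1}z$.
It is an image of $\bar G_{n-1}$, since $(z)z=0$. Hence $\dim G_n\leq4$.
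The cases $Vx=G_2$ and $Vz=0$ are symmetric.
Assume now that none of these four cases occurs. We show that $G_4=0$.

The maps $L_x\colon V\to G_2$, $y\mapsto xy$, are all singular.
They have no common nonzero kernel vector, and their images span~$G_2$.
A linear space of maps of rank at most~1 has a common kernel of codimension
at most~1 or images in a common line. So some $L_x$ has rank~2.
The adjugate matrix of~$L_x$ is then a matrix of quadratic forms in~$x$
of rank~1. By unique factorization, it is the product of a column
$\sigma(x)$ and a row $\tau(x)$ of forms whose degrees add up to~2.
We have $L_x\sigma(x)=0$ and $\tau(x)L_x=0$.
The row~$\tau$ is not constant, since the images span~$G_2$.
The values of~$\sigma$ do not lie in one line, since there is no common
kernel vector. Thus $\sigma\colon V\to V$ is linear of rank at least~2,
and $x\sigma(x)=0$ for all~$x$.

If $\sigma$ is invertible, then $y_1\sigma(y_2)\sigma^2(y_3)\sigma^3(y_4)$ is an
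alternating function of four vectors of~$V$ whose values span~$G_4$.
Hence $G_4=0$.
If $\sigma$ has rank~2, the alternating map $(x,y)\mapsto x\sigma(y)$
factors through $V/\ker\sigma$. So the plane $V'=\sigma(V)$ satisfies
$\dim VV'\leq1$.

Suppose that $G_4\neq0$. Then $V'$ exists, and by symmetry there is a
plane~$V''$ with $\dim V''V\leq1$. Choose $u\in V\setminus V''$ and
$v\in V\setminus V'$. The sum $G_2=VV'+V''V+\Bbbk uv$ must be direct,
so $V''V'=0$. Since $\dim uV'\leq1$, some nonzero $z\in V'$ satisfies $uz=0$.
Then $Vz=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In both cases the three given elements generate $A$ as an algebra.
Put $T=A/([A,A]+A^3)$. In the first case, $T$ is an abelian quotient
of~$A^{(-)}$. In the second case, $a\mapsto a-a^2/2$ induces a homomorphism
from $A^\circ$ to the additive group of~$T$. It is surjective, since it sends
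$a+a^2/2$ to the class of~$a$. In either case, $\dim T\leq3$.

Proposition~\ref{p:bounded} therefore applies to
$G=\bigoplus_nA^n/A^{n+1}$, so $G$ has Gelfand--Kirillov dimension at most~1.
A finitely generated algebra with this property satisfies a polynomial
identity~\cite{SSW}. By Shirshov's theorem~\cite{Sh}, a finitely generated
algebra with a polynomial identity is nilpotent if all monomials in its
generators are nilpotent. The homogeneous elements of~$G$ are nilpotent because
$A$ is nil. Hence $A^n=A^{n+1}$ for some~$n$.
The left $A^\#$-module $A^n$ is finitely generated and $A\subseteq J(A^\#)$,
so $A^n=0$ by Nakayama's lemma.
\end{proof}

\section{Finitely presented algebras}\label{sec:amitsur}

As in~\cite{Gu}, a single relation will invert a whole family of polynomials
indexed by words. None of these polynomials may vanish at~0.
To ensure this, we produce numerators and denominators of the coefficients
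separately, and divide by means of a generalized inverse.

Let $s_1,\ldots,s_e$ be a finite transcendence basis of~$\Bbbk$ over its prime
subfield. Let $O$ be the unital subring generated by all $s_j^{\pm1}$, and let
$\Bbbk_0$ be its field of fractions. Put $m=2e+3$, and denote by
$\phi_i=(\phi_i',\phi_i'')$, $1\leq i\leq m$, the following maps of
$O\times O[t]$ to itself:
$$
(c,f)\mapsto(c\pm1,f),\qquad (c,f)\mapsto(s_j^{\pm1}c,f),\qquad
(c,f)\mapsto(0,tf+c).
$$
For words $w$ in $1,\ldots,m$, put $(c_\varnothing,f_\varnothing)=(0,0)$ and
$(c_{iw},f_{iw})=\phi_i(c_w,f_w)$. Define
$$
p_w=1+t\,c_w^*f_w\in\Bbbk[t],
$$
where $c^*=c^{-1}$ for $c\neq0$ and $0^*=0$. Thus $p_w(0)=1$ for all~$w$.

\begin{proposition}\label{p:divide}
Every $g\in\Bbbk[t]$ with $g(0)\neq0$ divides some~$p_w$.
\end{proposition}

\begin{proof}
For a Laurent monomial~$\mu$ in the~$s_j$, the map
$c\mapsto\mu(\mu^{-1}c\pm1)=c\pm\mu$ is a composition of maps of the first two
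kinds. So $c$ can be given any value in~$O$ without changing~$f$.
Using the last map and Horner's scheme, we see that every pair in
$O\times O[t]$ has the form $(c_w,f_w)$.
Hence every polynomial over~$\Bbbk_0$ with constant term~1 is some~$p_w$.

We may assume that $g$ is not constant. Its coefficients generate a finite
extension $\Bbbk_1$ of~$\Bbbk_0$. The class of~$t$ is invertible in the
finite-dimensional $\Bbbk_0$-algebra $\Bbbk_1[t]/(g)$.
So its minimal polynomial over~$\Bbbk_0$ has nonzero constant term.
This polynomial is divisible by~$g$ and is a scalar multiple of some~$p_w$.
\end{proof}

\begin{definition}
Let $B$ be the unital $\Bbbk$-algebra with generators
$t,C,X,D,W$ and $S_i,T_i$, $1\leq i\leq m$.
Put $E=1-\sum_iS_iT_i$. The defining relations say that $t$ commutes with all
generators and that
\begin{gather*}
T_iS_j=\delta_{ij},\quad CE=XE=0,\quad
CS_i=S_i\phi_i'(C,X),\quad XS_i=S_i\phi_i''(C,X),\\
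DC^2=C,\qquad D^2C=D,\qquad W(1+tXD)=1 .
\end{gather*}
\end{definition}

Taking the identity as one more generator shows that $B$ is also finitely
presented as an algebra without identity.

Put $L=\Bbbk[t]_{(t)}$. The algebra $B$ acts on the free $L$-module with a basis
$(y_w)$ indexed by words. We let $t$ act as a scalar and put
$$
S_iy_w=y_{iw},\qquad T_iy_{jw}=\delta_{ij}y_w,\qquad T_iy_\varnothing=0.
$$
The generators $C,X,D,W$ multiply $y_w$ by $c_w,f_w,c_w^*,p_w^{-1}$, respectively.
Then $E$ acts as the projection onto~$Ly_\varnothing$, and each relation holds
on each~$y_w$ by the definitions of $c_w$, $f_w$ and~$p_w$. It follows that
\begin{equation}\label{eq:faithful}
gE\neq0\text{ in $B$ for every nonzero }g\in\Bbbk[t].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:amitsur}]
Suppose first that the transcendence degree is finite, and consider~$B$.
The relations give $E^2=E$ and $T_iE=ES_i=0$.
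For $w=i_1\ldots i_n$, put $v_w=S_{i_1}\ldots S_{i_n}E$ and
$T_w=T_{i_n}\ldots T_{i_1}$, so that $T_wv_w=E$.
Induction on~$n$ gives $Cv_w=c_wv_w$ and $Xv_w=f_wv_w$.
We also have $Dv_w=c_w^*v_w$. This follows from $DC^2=C$ if $c_w\neq0$,
and from $D^2C=D$ if $c_w=0$. The last defining relation now yields
\begin{equation}\label{eq:inverse}
p_wWv_w=v_w .
\end{equation}
Multiplying on the left by $ET_w$, we get $p_w\cdot ET_wWv_w=E$.
So the central element $p_wE$ of $EBE$ is invertible in $EBE$.
By Proposition~\ref{p:divide}, so is $gE$ whenever $g(0)\neq0$.
Hence $g\mapsto gE$ extends to a homomorphism $\varphi\colon L\to EBE$.
It is injective by~\eqref{eq:faithful}.

By~\eqref{eq:inverse}, $Wv_w=v_w\varphi(p_w^{-1})$.
Together with the formulas above, this shows that the subspace
$\sum_wv_w\varphi(L)$ of $BE$ is stable under left multiplication by every
generator. It contains~$E$, so it equals~$BE$.
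Since $Ev_w=0$ for $w\neq\varnothing$, we obtain $EBE=\varphi(L)\cong L$.
As $t\in J(L)$, it follows that $tE\in J(EBE)=EJ(B)E\subseteq J(B)$.
By~\eqref{eq:faithful}, the element $tE$ is not nilpotent.

Now suppose that the transcendence degree is infinite.
Let $R$ be a finitely presented $\Bbbk$-algebra, and let $a\in J(R)$.
Passing to $R^\#$ if necessary, we may assume that $R$ is unital.
The coefficients of the relations and of an expression for~$a$ generate a
finitely generated subfield~$K$. Then $R=\Bbbk\otimes_KR_0$ for a
$K$-algebra~$R_0$ containing~$a$.
Choose $\lambda\in\Bbbk$ transcendental over~$K$.

The element $1-\lambda a$ is invertible in~$R$. Applying a $K(\lambda)$-linear
projection $\Bbbk\to K(\lambda)$ to its inverse, we find a right inverse in
$K(\lambda)\otimes_KR_0$. Clearing denominators gives
$(1-\lambda a)b=g$ with $b\in R_0[\lambda]$ and
$0\neq g=\sum_ig_i\lambda^i\in K[\lambda]$.
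In $R_0[[\lambda]]$ we therefore have $b=g\sum_n\lambda^na^n$.
Since $b$ is a polynomial, $\sum_ig_ia^{n-i}=0$ for large~$n$.
After division by a nonzero scalar, this equation takes the form
$a^l(1+a\,q(a))=0$ with $l\geq1$ and $q$ a polynomial over~$K$.
The second factor is invertible because $a\in J(R)$. Hence $a^l=0$.
\end{proof}

\end{document}
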